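\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\LS}{\mathsf C}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title{Logarithmic Sobolev inequalities for free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the logarithmic Sobolev constant of a reduced free product of tracial Markov semigroups is the supremum $C$ of the constants of its factors. If $\lambda$ is the spectral gap, one always has $C\lambda\ge 2$. We prove that the answer is positive, for arbitrary factors, whenever $C\lambda\ge 7$, and that fermionic Ornstein-Uhlenbeck factors are exempt from this condition. With no condition at all, the constant $C$ is preserved up to an absolute defect. In particular, any free product of semigroups with optimal time hypercontractivity maps $L_p$ into $L_q$ at the optimal time, with a universal bound on the norm.
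\end{abstract}

\maketitle

\section*{\bf Introduction}

Dimension free hypercontractivity usually comes from an inequality in one variable and a product rule. For Gross' logarithmic Sobolev inequality \cite{G1}, the rule says that the constant of a cartesian product is the largest constant of a factor. This paper is about the corresponding rule for free products.

Let $\N$ be a von Neumann algebra with a normal faithful tracial state $\tau$. By a Markov semigroup we mean a weak-$*$ continuous semigroup $T_t=e^{-tL}$ of normal, unital, completely positive maps on $\N$ which are symmetric with respect to $\tau$. Set
$$\E(y)=\|L^{1/2}y\|_2^2,\qquad \Ent(\rho)=\tau(\rho\log\rho)-\tau(\rho)\log\tau(\rho).$$
The logarithmic Sobolev constant $\LS(\N)$ is the least $c$ such that $\Ent(x^2)\le c\,\E(x)$ for all positive $x\in L_2(\N)$. The spectral gap is the largest $\lambda$ such that $\E(y)\ge\lambda\|y-\tau(y)\|_2^2$. Expanding around $x=1$ gives $\LS(\N)\lambda\ge2$. By Gross' theorem \cite{G1,G2}, see also \cite{JPPP}, an inequality $\Ent(x^2)\le c\,\E(x)+d\|x\|_2^2$ implies
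\begin{equation}\label{gross}
\big\|T_t:L_p\to L_q\big\|\le e^{d(\frac1p-\frac1q)}\quad\mbox{for}\quad t\ge\frac c4\log\frac{q-1}{p-1},\quad 1<p\le q<\infty.
\end{equation}
Optimal time hypercontractivity is the case $\lambda=1$, $c=2$, $d=0$.

Consider a family $(\M_i)_{i\in I}$ of such algebras, with Markov semigroups of gaps $\lambda_i$. Equip the reduced free product $\M=*_i\M_i$ with the free product semigroup, and put
$$C=\sup\nolimits_i\LS(\M_i),\qquad \lambda=\inf\nolimits_i\lambda_i .$$
We assume $C<\infty$. Restriction to the factors gives $\LS(\M)\ge C$, and the question is whether equality holds.

Biane \cite{B} proved equality for free Gaussians. Junge, Palazuelos, Parcet, Perrin and Ricard \cite{JPPPR} extended the theorem of Carlen and Lieb \cite{CL} to free products of Clifford algebras, by means of a spin model and a central limit theorem. After the partial results in \cite{JPPPR,JPPP,RX2}, the Poisson semigroup on free groups was settled by Xie and Zhang \cite{XZ} through a third moment estimate; see also Yao \cite{Y1,Y2}. All these arguments use the explicit structure of the factors. For general factors, qualitative $L_p$-improving properties are known to be stable in finite dimensions \cite{W}, and so are complete gradient estimates \cite{WZ}, which lead to the weaker modified inequality. The difficulty is that a logarithmic Sobolev inequality need not survive matrix coefficients. For this reason the product rule is delicate even for noncommutative tensor products \cite{K,DG}.

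Our main result assumes nothing about the factors beyond the numbers $C$ and $\lambda$. We write $x\in L_2(\M)$ as
\begin{equation}\label{dec}
x=m+\sum\nolimits_i\xi_i+w,
\end{equation}
where $m=\tau(x)$, $\xi_i\in L_2(\M_i)$ has trace zero, and $w$ is spanned by words of length at least $2$.

\begin{TheoA}
For any family of tracial Markov semigroups$:$
\begin{enumerate}
\item[i)] We have $C\le\LS(\M)\le\max\{C,7/\lambda\}$. In particular
$$\LS\big(*_i\M_i\big)=\sup\nolimits_i\LS(\M_i)\qquad\mbox{whenever}\qquad C\lambda\ge7.$$
\item[ii)] If $C\lambda\ge7$, every positive $x$ with $\|x\|_2=1$ satisfies
$$\Ent(x^2)+\frac1{12}\|w\|_2^2+\frac14\sum_{i\ne j}\|\xi_i\|_2^2\|\xi_j\|_2^2\le C\,\E(x).$$
Hence every positive extremal lies in a single factor.
\item[iii)] Assertion {\rm i)} still holds if we omit from the infimum defining $\lambda$ every factor which is a Clifford algebra with a multiple of its Ornstein-Uhlenbeck generator.
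\end{enumerate}
\end{TheoA}

Theorem A applies to factors whose constants are unknown. For instance, simple random walk on a regular graph with $n$ vertices has constant at least $\log n$, as one sees by testing a point mass. So the product rule is exact for large expanders. Part ii) has no analogue for cartesian products, where products of extremals are extremal. Part iii) contains Theorem B of \cite{JPPPR}, which is the case where all factors are Clifford algebras.

We do not know whether $7$ can be replaced by $2$, which would give the product rule without exception. In particular, Theorem A does not contain the theorem of Xie and Zhang. In the remaining range $2\le C\lambda<7$ we keep the constant $C$ and pay a defect.

\begin{TheoB}
There is an absolute constant $d>0$ such that, for any family of tracial Markov semigroups and any positive $x\in L_2(\M)$,
$$\Ent(x^2)\le C\,\E(x)+d\,\|w\|_2^2 .$$
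In particular, $\|T_t:L_p(\M)\to L_q(\M)\|\le e^{d(\frac1p-\frac1q)}$ for $t\ge\frac C4\log\frac{q-1}{p-1}$.
\end{TheoB}

The defect does not depend on the number of factors. The time cannot be shortened in general, since the classical Ornstein-Uhlenbeck semigroup is unbounded before Nelson's time \cite{N}.

The proof compares $x$ with its marginals $m+\xi_i$. We damp $w$ along a flow which fixes every $\xi_i$ and increases $m$. Superadditivity of entropy shows that increasing $m$ costs nothing, and this is why no constant is lost. Damping $w$ costs a quadratic form on words cut in two, where one half pays for the entropy and the other contributes its spectral gap. Interpolation along semigroups was used for free groups by Yao \cite{Y2}. The derivations which cut the words are Voiculescu's \cite{V}, and the decomposition in Proposition \ref{words} is the one behind the Khintchine inequalities of Ricard and Xu \cite{RX1}.

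\section{\bf Preliminaries}

\subsection{Markov semigroups}
Replacing $L$ by $cL$ divides $\LS(\N)$ by $c$ and multiplies the gap by $c$. We use this freely to normalize. Recall also that $\E(y^*)=\E(y)$.

Let $\phi_1$ be odd, let $\phi_2$ be even with $\phi_2(0)=0$, and assume that $(\phi_1,\phi_2):\R\to\R^2$ is $1$-Lipschitz for the Euclidean norm. If $y=U|y|\in L_2(\N)$, then
\begin{equation}\label{markov}
\E\big(U\phi_1(|y|)\big)+\tfrac12\E\big(\phi_2(|y|)\big)+\tfrac12\E\big(\phi_2(|y^*|)\big)\le\E(y).
\end{equation}
This is the usual contraction property \cite{DL}. Indeed, let $Y=\big(\begin{smallmatrix}0&y\\y^*&0\end{smallmatrix}\big)$. The formula $\nu_t(A\times B)=(\mathrm{Tr}\otimes\tau)(1_A(Y)T_t1_B(Y))$ defines a positive symmetric measure on $\R^2$, and
$$\E(\phi(Y))=\lim_{t\to0}\frac1{2t}\int|\phi(a)-\phi(b)|^2\,d\nu_t(a,b).$$
Adding these identities for $\phi_1$ and $\phi_2$ gives \eqref{markov}. Since $|y|$ and $|y^*|$ have the same distribution, the choice $\phi_1=0$, $\phi_2=|\cdot|$ yields
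\begin{equation}\label{nonpos}
\Ent(|y|^2)\le\LS(\N)\,\E(y)\qquad\mbox{for all }y\in L_2(\N).
\end{equation}

We write $g^{[1]},g^{[2]}$ for the first two divided differences of $g$. If $\delta$ is a derivation into a bimodule and $u,v$ denote the left and right actions of $z=z^*$, then $\delta(g(z))=g^{[1]}(u,v)\delta(z)$ for every polynomial $g$.

\subsection{Free products}
Let $H_i^\circ\subset L_2(\M_i)$ be the space of elements of trace zero. We have $L_2(\M)=\mathbb C\oplus H$ and $H=\bigoplus_{n\ge1}H_n$, where
$$H_n=\bigoplus_{i_1\ne i_2\ne\cdots\ne i_n}H_{i_1}^\circ\otimes\cdots\otimes H_{i_n}^\circ .$$
Let $P_n$ be the projection onto $H_n$, let $N=\sum nP_n$, and let $E_i$ be the conditional expectation onto $\M_i$. The free product semigroup \cite{BD} acts letter by letter. Thus its generator on $H_n$ is $L=L^{(1)}+\cdots+L^{(n)}$, with $L^{(k)}$ acting on the $k$-th letter. Its gap is $\lambda$, and $\E(x)=\sum_i\E(\xi_i)+\E(w)$ in \eqref{dec}. Note that $e^{-tN}$ is itself a free product of Markov semigroups.

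Call $x$ \emph{regular} if it is a finite sum of words whose letters are bounded and have finite energy. It suffices to prove our inequalities for positive regular $x$. Indeed, any positive $x\in L_2(\M)$ is an $L_2$-limit of positive elements $x_k$ of the algebraic free product. For $s>0$, the elements $T_sx_k$ are positive and regular, and they converge to $T_sx$ in the form norm. If $\E(x)<\infty$, then $T_sx\to x$ in the form norm as $s\to0$. Finally, the entropy is lower semicontinuous.

We need the superadditivity of entropy for commuting squares \cite{P}:
\begin{equation}\label{super}
\Ent(z)\ge\sum\nolimits_i\Ent(E_iz)\qquad\mbox{for }z\in\M_+ .
\end{equation}
To recall its proof, let $E$ be the expectation onto the free product of the $\M_j$ with $j\neq i$, and let $D$ be the relative entropy. Then $\Ent(z)=D(z\|Ez)+\Ent(Ez)$, and $D(z\|Ez)\ge D(E_iz\|E_iEz)=\Ent(E_iz)$. Now iterate.

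\section{\bf The defective inequality}

In this section we prove Theorem B, together with the estimates needed for Theorem A.

\subsection{Centered elements}
A centered unit vector has energy at least $\lambda$, and also at least its entropy. We first show that, up to a controlled loss, one may take the better bound separately at each level of the vector. Set
$$\Delta(\lambda)=\frac\lambda7+\frac{\sqrt2}e+2\lambda e^{-\lambda},\qquad \theta(s)=s\max\{\lambda,\log s\}.$$

\begin{lemma}\label{levels}
Assume that $\LS(\N)\le1$ and that the gap is at least $\lambda>0$. If $\tau(y)=0$ and $\|y\|_2=1$, then $\tau(\theta(|y|^2))\le\E(y)+\Delta(\lambda)$.
\end{lemma}

\begin{proof}
Let $\ell=e^{\lambda/2}/\sqrt8$ and
$$\phi_1(s)=\ell\,\mathrm{arsinh}(s/\ell),\qquad\phi_2(s)=\sqrt{\ell^2+s^2}-\ell .$$
Then $(\phi_1')^2+(\phi_2')^2=1$, so \eqref{markov} applies. For $s\geq 0$ we have $0\le s-\phi_1(s)\le s^2/2\ell$. Since $y$ is centered, it follows that $|\tau(U\phi_1(|y|))|\le1/2\ell$. We use the gap on the first term of \eqref{markov}. On the other two we use $\LS(\N)\le1$ and Gibbs' inequality
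$$\Ent\big(\phi_2(|y|)^2\big)\ge\tau\big(\phi_2(|y|)^2\log|y|^2\big).$$
This gives
$$\E(y)\ge\tau\Big(\lambda\phi_1(|y|)^2+\phi_2(|y|)^2\log|y|^2\Big)-2\lambda e^{-\lambda}.$$
Write $s=\ell t>0$, $p_j=\phi_j(s)^2/s^2$ and $D=\log s^2-\lambda=2\log(t/\sqrt8)$. It remains to bound by $\lambda/7+\sqrt2/e$ the quantity
$$\max\{\lambda,\log s^2\}-\lambda p_1-p_2\log s^2=\lambda(1-p_1-p_2)+(D_+-p_2D).$$

Put $t=\sinh\sigma$. The Taylor coefficients of
$$t^2\Big(p_1+p_2-\frac67\Big)=\sigma^2+(\cosh\sigma-1)^2-\frac67\sinh^2\sigma$$
are nonnegative from order $6$ on, and the terms up to that order add up to $\sigma^2(40-10\sigma^2+\sigma^4)/280\ge0$. Hence $1-p_1-p_2\le1/7$.

Next, with $\kappa=\sqrt{1+t^2}$ we have $p_2=t^2/(1+\kappa)^2\le t/4$ and $1-p_2=2/(1+\kappa)\le2/t$. So $D_+-p_2D$ is at most $\frac t2\log(\sqrt8/t)$ when $t\le\sqrt8$, and at most $\frac4t\log(t/\sqrt8)$ when $t\geq\sqrt8$. Both functions have maximum $\sqrt2/e$.
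\end{proof}

For a Hilbert space $\K$, we equip $\mathcal B(\K)\overline\otimes\N$ with the trace $\mathrm{Tr}\otimes\tau$. We extend $\E$ to $\K\otimes L_2(\N)$ by summing over coordinates.

\begin{lemma}\label{letter}
Under the assumptions of Lemma \ref{levels}, let $\Delta\ge\Delta(\lambda)$ and
$$\alpha=e^{(\Delta-\lambda)/2},\qquad\beta=e^{\Delta/2}.$$
Let $A\in\mathcal B(\K)$ satisfy $A\ge a>0$, and let $R\in\mathcal B(\K)\overline\otimes\N$ be positive. Then every unit vector $y\in\K\otimes L_2(\N)$ with centered coordinates satisfies
$$2\big\langle y,(\log(A+R)-\log A)y\big\rangle\le\E(y)+2\log\big(\alpha+\beta\|R\|_2/a\big).$$
\end{lemma}

\begin{proof}
Regard $y=(y_k)$ as a column, and let $\mu_t$ denote generalized singular numbers \cite{FK}. We have $\log(A+R)-\log A=\int_0^\infty D_s\,ds$, where
$$D_s=G-(A+R+s)^{-1}=G^{\frac12}\frac Z{1+Z}G^{\frac12},\qquad G=(A+s)^{-1},\quad Z=G^{\frac12}RG^{\frac12}.$$
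Since $\|G\|\le(a+s)^{-1}$, we get $\mu_t(D_s)\le(a+s)^{-1}-(a+s+\mu_t(R))^{-1}$. Also $\langle y,D_sy\rangle\le\int\mu_t(D_s)\mu_t(y)^2dt$. Integrating in $s$, the left hand side of the statement is at most
$$2\int\mu_t(y)^2\log\Big(1+\frac{\mu_t(R)}a\Big)dt=\tau(\theta(y^*y))+2\int\mu_t(y)^2\log\frac{1+\mu_t(R)/a}{\max\{e^{\lambda/2},\mu_t(y)\}}\,dt .$$
By the inequalities of Jensen and Cauchy-Schwarz, the last term is at most $2\log(e^{-\lambda/2}+\|R\|_2/a)$. The function $\theta$ is convex, and $y^*y$ is the average of the $|y_k|^2/\|y_k\|_2^2$ with weights $\|y_k\|_2^2$. So Lemma \ref{levels} gives $\tau(\theta(y^*y))\le\E(y)+\Delta$.
\end{proof}

We say that a Markov semigroup on $\N$ has property $\mathrm P(\alpha,\beta)$ if
\begin{equation}\label{propP}
2\langle y,\log(a+r)y\rangle\le\E(y)+2\log\big(\alpha a+\beta\|r\|_2\big)\|y\|_2^2
\end{equation}
for all $a>0$, all $r\in\N_+$ and all $y\in L_2(\N)$ with $\tau(y)=0$. Lemma \ref{letter} with $\K=\mathbb C$ provides this property.

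\subsection{Reduced words}
We now transfer \eqref{propP} to the free product. The constants get worse, but the coefficient of $\E$ does not.

\begin{proposition}\label{words}
There are absolute constants $\alpha_0,\beta_0$ such that $\M$ has property $\mathrm P(\alpha_0,\beta_0)$ whenever $C\le1$.
\end{proposition}

\begin{proof}
Every factor has gap at least $2$, and $\Delta(2)<3/2$. So Lemma \ref{letter} holds in every factor with $\alpha=e^{-1/4}<1$ and $\beta=e^{3/4}$.

By Kaplansky density and homogeneity, we may assume that $r$ lies in the algebraic free product and that $\|r\|_2=1$. We may also assume $y=Py$, where $P=P_1+\cdots+P_{n_0}$. With $c_n=n(n+1)$, the Cauchy-Schwarz inequality gives $PrP\le\sum_{n\le n_0}c_nP_nrP_n$. The logarithm is operator concave and operator monotone, and $L$ commutes with each $P_n$. Hence it suffices to bound $\log(a+c_nP_nrP_n)$ on $H_n$ for each $n\geq1$.

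Let $r_j$ be the part of $r$ of length $j$. Then $P_nrP_n=\sum_{j=0}^{2n}P_nr_jP_n$. A word of length $2k$ preserves the length only by cancelling $k$ letters and replacing them with its own first $k$ letters. Thus $P_nr_{2k}P_n$ is the compression to $H_n\subset H_k\otimes H_{n-k}$ of $Y\otimes1$, where $Y$ has Hilbert-Schmidt norm $\|r_{2k}\|_2\le1$. The even terms therefore add up to at most $n+1$.

For the odd terms, fix $1\le k\le n$ and write
\begin{equation}\label{split}
H_n=\bigoplus\nolimits_i\K_i\otimes H_i^\circ\otimes\K_i' .
\end{equation}
Here $\K_i$ is spanned by the words of length $k-1$ which do not end in $\M_i$, and $\K_i'$ by those of length $n-k$ which do not begin in $\M_i$. Let $Q$ be the projection of $L_2(\M_i)$ onto $H_i^\circ$. A word $a_1\cdots a_{2k-1}$ with $a_k\in\M_i$ acts only on the $i$-th summand, as
$$|a_1\cdots a_{k-1}\rangle\langle(a_{k+1}\cdots a_{2k-1})^*|\otimes Qa_kQ\otimes1 .$$
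Consequently $P_nr_{2k-1}P_n=\bigoplus_iQX_{k,i}Q\otimes1$, where the $X_{k,i}\in\mathcal B(\K_i)\overline\otimes\M_i$ are self-adjoint and $\sum_i\|X_{k,i}\|_2^2=\|r_{2k-1}\|_2^2\le1$. Define
$$b=a+\frac{4\beta}\alpha c_n(n+1),\qquad A_0=b,\qquad A_k=A_{k-1}+c_n\bigoplus\nolimits_iQ|X_{k,i}|Q\otimes1 .$$
Then $a+c_nP_nrP_n\le A_n$.

The operator $A_{k-1}$ acts on the first $k-1$ letters and preserves the factor of the last of them. So on each summand of \eqref{split} it has the form $A\otimes1\otimes1$, with $A\ge b$. On $\K_i\otimes L_2(\M_i)$ we have
$$Q|X_{k,i}|Q\le2|X_{k,i}|+2(1-Q)|X_{k,i}|(1-Q)\le R,$$
where $R=2|X_{k,i}|+2(\mathrm{id}\otimes\tau)(|X_{k,i}|)\otimes1$ satisfies $\|R\|_2\le4$. Since $A+c_nQ|X_{k,i}|Q$ commutes with $Q$, we get $\log A_k\le Q\log(A+c_nR)Q\otimes1$ on this summand. Lemma \ref{letter} now gives, in the sense of forms,
$$2\log A_k-2\log A_{k-1}\le L^{(k)}+2\log\big(\alpha(1+1/n)\big).$$
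Summing over $k$ yields $2\log A_n\le L+2\log(e\alpha^nb)$. As $\alpha<1$, we may take $\alpha_0=e$ and $\beta_0=4e\beta\sup_n\alpha^{n-1}n(n+1)^2$.
\end{proof}

\subsection{Removing the long words}
The next result is the core of the argument. It uses no inequality in the factors.

\begin{proposition}\label{flow}
Assume that the free product semigroup has property $\mathrm P(\alpha,\beta)$. Let $x$ be positive and regular with $\|x\|_2=1$, written as in \eqref{dec}. Then
\begin{align*}
\Ent(x^2)\le{}&\sum_i\Ent\big((E_ix)^2\big)+\E(w)+\Big(\frac72+2\log(6\alpha^2+\alpha\beta)\Big)\|w\|_2^2\\
&-\frac14\sum_{i\ne j}\|\xi_i\|_2^2\|\xi_j\|_2^2 .
\end{align*}
\end{proposition}

\begin{proof}
Put $\omega=\|w\|_2$, $\sigma_i=\|\xi_i\|_2$ and $\Pi=\sum_{i\ne j}\sigma_i^2\sigma_j^2$.

\emph{Step 1. The flow.} Let $F(s)=s^2\log s^2$ and $g(s)=\frac12F'(s)=s\log s^2+s$. For a positive regular $z$ of trace $\mu$, set
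$$\Sigma(z)=\tau F(z)-F(\mu)-\sum\nolimits_i\big(\tau F(E_iz)-F(\mu)\big).$$
The derivative of $\Sigma$ in the direction of the constant $1$ is $4(\Ent(z)-\sum_i\Ent(E_iz))$, which is nonnegative by \eqref{super}. In particular $\Sigma(x)\le\Sigma(x+2)$. Consider
$$z_t=e^te^{-tN}(x+2)=\mu_t+\zeta_t,$$
where
$$\mu_t=(m+2)e^t\le3e^t,\qquad\zeta_t=\sum\nolimits_i\xi_i+e^{-t(N-1)}w .$$
Then $z_t\ge2e^t$ and $\|\zeta_t\|_2\le1$. Since $F'''(s)=4/s$, Taylor's formula gives
$$\Sigma(z_t)=\tfrac12F''(\mu_t)\|e^{-t(N-1)}w\|_2^2+O(e^{-t})\longrightarrow0\qquad(t\to\infty).$$
Along the flow the $\xi_i$ stay fixed, and the growth of $\mu_t$ can only increase $\Sigma$. Therefore
\begin{equation}\label{integral}
\Sigma(x)\le\int_0^\infty2\big\langle(N-1)\zeta_t,g(z_t)\big\rangle\,dt .
\end{equation}

\emph{Step 2. Cutting words in two.} Let $\M$ act on $L_2(\M)\otimes L_2(\M)$ by $a(\eta\otimes\eta')b=a\eta\otimes\eta'b$. Let $\delta_i$ be the derivation on the algebraic free product which vanishes on $\M_j$ for $j\ne i$ and satisfies $\delta_i(a)=a\otimes1-1\otimes a$ for $a\in\M_i$. Denote by $\partial_i$ its component in $H\otimes H$. For a reduced word with $a_k\in\M_{i_k}$,
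$$\partial_i(a_1\cdots a_n)=\sum_{k=1}^{n-1}\big(1_{i_k=i}-1_{i_{k+1}=i}\big)\,a_1\cdots a_k\otimes a_{k+1}\cdots a_n .$$
Each of the $n-1$ cuts occurs for exactly two values of $i$. Hence, if $\E^{(2)}$ is the form of $L\otimes1+1\otimes L$, we have for regular $\zeta\in H$ and any $b$ in the algebraic free product
\begin{equation}\label{cuts}
\begin{aligned}
\sum\nolimits_i\langle\partial_i\zeta,\delta_ib\rangle&=2\langle(N-1)\zeta,b\rangle,\\
\sum\nolimits_i\E^{(2)}(\partial_i\zeta)&=2\sum\nolimits_n(n-1)\E(P_n\zeta).
\end{aligned}
\end{equation}

Fix $t$ and omit it from the notation. Let $u,v$ be the left and right actions of $z$. Approximating $g$ by polynomials in the $C^1$ norm, we obtain
$$2\langle(N-1)\zeta,g(z)\rangle=\sum\nolimits_i\big\langle\partial_i\zeta,g^{[1]}(u,v)\delta_i\zeta\big\rangle .$$
Let $y_i$ be the part of $\zeta$ whose words end in $\M_i$. Since $\zeta$ is self-adjoint, $\delta_i\zeta=\partial_i\zeta+y_i\otimes1-1\otimes y_i^*$. Now
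$$g^{[1]}(u,v)(y_i\otimes1)=g^{[1]}(u,\mu)(y_i\otimes1)+g^{[2]}(u,\mu,v)(y_i\otimes\zeta),$$
and the first term is orthogonal to $H\otimes H$. The same computation applies to $1\otimes y_i^*$. So the integrand in \eqref{integral} equals $\mathrm I_t+\mathrm{II}_t$, where
$$\mathrm I_t=\sum\nolimits_i\big\langle\partial_i\zeta,g^{[1]}(u,v)\partial_i\zeta\big\rangle,\qquad
\mathrm{II}_t=\sum\nolimits_i\big\langle\partial_i\zeta,g^{[2]}(u,\mu,v)\eta_i\big\rangle$$
and
$$\eta_i=y_i\otimes\zeta-\zeta\otimes y_i^*=y_i\otimes(\zeta-y_i^*)-(\zeta-y_i)\otimes y_i^* .$$
Set $e_t=\sum_i\|\partial_i\zeta_t\|^2=\sum_{n\ge2}2(n-1)e^{-2(n-1)t}\|P_nw\|_2^2$. Then
\begin{equation}\label{moments}
\int_0^\infty e_t\,dt=\omega^2,\qquad\int_0^\infty e^te_t\,dt\le2\omega^2 .
\end{equation}

\emph{Step 3. The main term.} By concavity of $g'$, we have $g^{[1]}(u,v)\le3+2\log\frac{u+v}2$. Moreover $\frac{u+v}2\le\mu+r'+r''$, where $r'$ and $r''$ are the left and right actions of $r=|\zeta|/2$. All these operators commute.

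We apply \eqref{propP} on the first leg, with $a$ replaced by the operator $\mu+r''$, which acts on the second leg. This is justified by approximating $r''$ by operators with finite spectrum. On $H\otimes H$ we get
$$2\log(\mu+r'+r'')\le L\otimes1+2\log\big(\alpha\mu+\beta\|r\|_2+\alpha r''\big).$$
Taking adjoints shows that \eqref{propP} also holds for right multiplication. Applying it on the second leg, and using $\|r\|_2\le1/2$, gives
$$2\log(\mu+r'+r'')\le L\otimes1+1\otimes L+2\log(\alpha^2\mu+\alpha\beta).$$
Thus $\mathrm I_t\le\sum_i\E^{(2)}(\partial_i\zeta_t)+e_t\big(3+2\log(3\alpha^2e^t+\alpha\beta)\big)$. By \eqref{cuts}, \eqref{moments} and Jensen's inequality,
\begin{equation}\label{I}
\int_0^\infty\mathrm I_t\,dt\le\E(w)+\big(3+2\log(6\alpha^2+\alpha\beta)\big)\omega^2 .
\end{equation}

\emph{Step 4. The remaining term.} Since $g''(s)=2/s$ and $z_t\ge2e^t$, we have $0\le g^{[2]}(u,\mu,v)\le e^{-t}/2$. The two tensors in the last expression for $\eta_i$ are orthogonal, so
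$$\sum_i\|\eta_i\|^2=2\sum_{i\ne j}\|y_i\|_2^2\|y_j\|_2^2\le2\Pi',\qquad\Pi'=\Pi+2\omega^2(1-\omega^2)+\omega^4 .$$
The Cauchy-Schwarz inequality and \eqref{moments} give
\begin{equation}\label{II}
\int_0^\infty|\mathrm{II}_t|\,dt\le\sqrt{\Pi'/2}\int_0^\infty e^{-t}\sqrt{e_t}\,dt\le\frac{\omega\sqrt{\Pi'}}2\le\frac{\omega^2+\Pi'}4 .
\end{equation}

\emph{Step 5. Normalization.} Let $h(s)=s\log s$ and $k(s)=h(m^2+s)-h(m^2)$. By the definition of entropy, $\Ent(x^2)-\sum_i\Ent((E_ix)^2)=\Sigma(x)-\Gamma$, where
$$\Gamma=\big(h(1)-h(1-\omega^2)\big)+\Big(k\big(\textstyle\sum_i\sigma_i^2\big)-\sum_ik(\sigma_i^2)\Big).$$
The first bracket is at least $\omega^2(1-\omega^2)$. On $[0,1-m^2]$ we have $k''\ge1$, so $k(s)-s^2/2$ is superadditive there. Hence the second bracket is at least $\Pi/2$. It follows that
$$\frac{\omega^2+\Pi'}4-\Gamma\le\frac{\omega^2}2-\frac\Pi4 .$$
Together with \eqref{integral}, \eqref{I} and \eqref{II}, this proves the assertion.
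\end{proof}

\noindent{\bf Proof of Theorem B.}
Normalize so that $C=1$. Then $\Ent((E_ix)^2)\le\E(\xi_i)$ for every $i$. By Proposition \ref{words}, we may apply Proposition \ref{flow} with $(\alpha_0,\beta_0)$. This gives the inequality with $d=\frac72+2\log(6\alpha_0^2+\alpha_0\beta_0)$. The norm estimate follows from \eqref{gross}. \qed

\section{\bf The sharp constant}

Theorem B shows that $\LS(\M)$ is finite. We may therefore apply Lemma \ref{letter} to $\M$ itself, instead of going through Proposition \ref{words}. The resulting estimate involves the unknown constant, which we then remove.

\smallskip

\noindent{\bf Proof of Theorem A i) and ii).}
Normalize so that $\max\{C,7/\lambda\}=1$, and put $c=\max\{1,\LS(\M)\}$. The generator $cL$ has logarithmic Sobolev constant at most $1$ and gap at least $7$. Since $\Delta(7)<1.54$, Lemma \ref{letter} shows that $cL$ has property $\mathrm P(\alpha,\beta)$ with $\alpha=e^{-2.73}$ and $\beta=e^{0.77}$. We have
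$$6\alpha^2+\alpha\beta=6e^{-5.46}+e^{-1.96}<0.0256+0.1409<\frac16,\qquad\frac72-2\log6<-\frac1{12}.$$
Apply Proposition \ref{flow} to $cL$ and use the inequalities in the factors. For positive $x$ with $\|x\|_2=1$, we get
\begin{equation}\label{boot}
\Ent(x^2)\le c\,\E(x)-\frac1{12}\|w\|_2^2-\frac14\sum_{i\ne j}\|\xi_i\|_2^2\|\xi_j\|_2^2 .
\end{equation}
On the other hand, Theorem B gives $\Ent(x^2)\le\E(x)+d\|w\|_2^2$. Averaging these two inequalities with weights proportional to $12d$ and $1$ eliminates $\|w\|_2^2$. Therefore
$$\LS(\M)\le\frac{12dc+1}{12d+1},$$
which forces $c=1$. This proves i). If $C\lambda\ge7$, our normalization is $C=1$, and \eqref{boot} is ii). \qed

\smallskip

For Clifford factors we use a different flow, and the following two-sided form of Gibbs' inequality.

\begin{lemma}\label{twosided}
Let $\rho,\rho'\in\N$ be positive and invertible, with $\tau(\rho)+\tau(\rho')\le1$. Define $\mathcal Ry=\rho y+y\rho'$ on $L_2(\N)$. Then $\langle y,(\log\mathcal R)y\rangle\le\Ent(|y|^2)$ for all $y\in\N$.
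\end{lemma}

\begin{proof}
We have $\|\mathcal R^{is}y\|_2=\|y\|_2$ and $\|\mathcal R^{\frac12+is}y\|_2\le\|y\|_\infty$ for $s\in\R$. By Stein's interpolation theorem, $\|\mathcal R^{\vartheta/2}y\|_2\le\|y\|_{2/(1-\vartheta)}$ for $0\le\vartheta<1$. Differentiate at $\vartheta=0$.
\end{proof}

\noindent{\bf Proof of Theorem A iii).}
Normalize as before, with the new $\lambda$. Each omitted factor $\M_j$ is generated by anticommuting symmetries $s_{j,1},\dots,s_{j,d_j}$. Its generator multiplies a reduced monomial of degree $n$ by $n\lambda_j$, and $\lambda_j\ge2/C\ge2$.

Enlarging $\M$, we may assume that every factor is repeated countably many times. Let $\M_0$ be the free product of the factors which are not omitted, and let $E_0$ be the expectation onto it. By i), we have $\LS(\M_0)\le1$. Theorem B, applied to the family formed by $\M_0$ and the $\M_j$, gives
\begin{equation}\label{Bcliff}
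\Ent(x^2)\le\E(x)+d\|x-E_0x\|_2^2 .
\end{equation}
Suppose that $c=\LS(\M)>1$.

Fix $j$ and write $\M=\M_j*\mathcal B$. Let $\widetilde\M=\M_j*\mathcal B*\mathcal B'$, where $\mathcal B'$ is a copy of $\mathcal B$. Because the factors are repeated, $\LS(\widetilde\M)=c$. Consider two trace preserving embeddings $\pi,\pi':\M\to\widetilde\M$. The first changes the sign of every $s_{j,l}$ and fixes $\mathcal B$. The second fixes $\M_j$ and sends $\mathcal B$ to $\mathcal B'$. Define $\partial_{j,k}$ on the algebraic free product by
$$\partial_{j,k}(ab)=\partial_{j,k}(a)\pi'(b)+\pi(a)\partial_{j,k}(b),\qquad\partial_{j,k}(s_{j,l})=1_{k=l},\qquad\partial_{j,k}|_{\mathcal B}=0 .$$
These rules respect the anticommutation relations.

The map $\partial_{j,k}$ deletes one occurrence of $s_{j,k}$ from a reduced word, in all possible ways and up to sign. It moves the $\mathcal B$-letters to the right of that occurrence into $\mathcal B'$. The resulting word determines the original word and the deleted occurrence. So, if $N'$ counts all the letters $s_{j,k}$ in a word, then for regular $x$ and any $b$ in the algebraic free product
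$$\sum_{j,k}\langle\partial_{j,k}x,\partial_{j,k}b\rangle=\langle N'x,b\rangle,\qquad\sum_{j,k}\E(\partial_{j,k}x)\le\langle N'x,(L-2)x\rangle .$$

Let $x$ be positive, regular and invertible, and put $x_t=e^{-tN'}x$. The semigroup $e^{-tN'}$ is Markov and $x_t\to E_0x$. Let $f(s)=s\log s^2$, and let $u,v$ be left multiplication by $\pi(x_t)$ and right multiplication by $\pi'(x_t)$. Then
$$-\frac d{dt}\Ent(x_t^2)=2\sum_{j,k}\big\langle\partial_{j,k}x_t,\big(f^{[1]}(u,v)-\log\|x_t\|_2^2\big)\partial_{j,k}x_t\big\rangle .$$
Since $f^{[1]}(u,v)\le2+\log\frac{u^2+v^2}2$, Lemma \ref{twosided} and \eqref{nonpos} bound the right hand side by
$$2\sum_{j,k}\Big(2\|\partial_{j,k}x_t\|_2^2+c\,\E(\partial_{j,k}x_t)\Big)\le2\big\langle N'x_t,\big(cL-2(c-1)\big)x_t\big\rangle .$$
Integrating in $t$ and using $\LS(\M_0)\le1$, we obtain
$$\Ent(x^2)\le c\,\E(x)-2(c-1)\|x-E_0x\|_2^2 .$$
Adding small constants removes the invertibility assumption. Averaging this inequality with \eqref{Bcliff} as before gives $\LS(\M)<c$, a contradiction. \qed

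\subsection*{Further comments}
The number $7$ is used only to make the coefficient of $\|w\|_2^2$ in Proposition \ref{flow} negative, and it has not been optimized. We do not claim that this method reaches $2$. By Theorem B, a positive $x$ violating $\Ent(x^2)\le C\,\E(x)$ must have $w\neq0$, and can exceed the bound by at most $d\|w\|_2^2$.

\end{document}
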